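# Exact tests of business cycle magnitude dependence under arbitrary heterogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract**

Can a sample that mixes many countries reveal whether steeper business cycle phases are more likely to end? We prove that the ordered values of independent phases, each with its own unknown nonincreasing hazard, are a random convex transformation of an ordered *iid* exponential sample. Every monotone test for a rising hazard therefore keeps its exact size under arbitrary heterogeneity, at any sample size. We apply the result to the estimates that Di Guilmi, Gaffeo, Gallegati and Palestrini published for 16 countries over 1881–2000. Under a reading of their table that we state and check, nonincreasing hazards are rejected in all six samples. These include the full sample of expansions, where those authors could not reject magnitude independence, and post-war expansions, where they reported negative dependence.

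## 1. Introduction

Whether business cycle phases die of old age has been studied with nonparametric tests (Diebold and Rudebusch, 1990), Weibull-type hazards (Sichel, 1991; Zuehlke, 2003) and models for international panels (Castro, 2010; de Bondt and Vermeulen, 2018). Di Guilmi, Gaffeo, Gallegati and Palestrini (2005), henceforth DGGP, moved the question from age to magnitude. Pooling 16 countries, they found a rising hazard for contractions and for pre-war expansions. For expansions as a whole they could not reject a constant hazard, and after the second World War they found a falling one.

Such conclusions rest on a parametric form, on large-sample approximations and on the treatment of heterogeneity. Mixing biases a hazard towards decline (Proschan, 1963; Lancaster, 1979; Heckman and Singer, 1984), and recent work tests for its presence in duration models (Kasahara *et al*., 2026). The classical bias argument, however, concerns *iid* draws from a mixture. A panel in which many phases share one country effect is not such a sample.

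Exact tests for a rising hazard have the same limitation. The global tests of Proschan and Pyke (1967) and Bickel and Doksum (1969), the local tests of Gijbels and Heckman (2004) and Dümbgen and Walther (2008), and the general comparison theorem of Lando *et al*. (2021) are all established for a common distribution. For unequal distributions, Pledger and Proschan (1971) compare individual spacings of exponential samples, and Yu (2016) compares each single order statistic of such a sample with its *iid* counterpart. The closest result is that of Kochar and Kirmani (1995): if all densities are log-convex, the joint distribution of the normalized spacings is arrangement increasing. That assumption is stronger than a nonincreasing hazard. The conclusion concerns permutations of the spacings, and does not bound a statistic such as the Weibull shape estimate.

In this paper we compare the *whole* heterogeneous sample with an *iid* exponential one, realization by realization, with no restriction on how the hazards differ. To our knowledge this comparison is new. It makes every monotone test exact under heterogeneity and gives a finite-sample version of Lancaster's bias result. It also removes the common-distribution assumption from the simultaneous statements of Dümbgen and Walther about rising hazards. Applied to DGGP's estimates, it strengthens four of their six findings and overturns the other two.

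Section 2 contains the theory, section 3 the application, and section 4 some closing remarks.

## 2. Methodology

Like DGGP, we measure the magnitude of a phase by its steepness, that is its amplitude divided by its duration. Let $X_1,\dots,X_n$, $n\ge2$, be the magnitudes of the complete phases of one kind, with ordered values $X_{(1)}<\dots<X_{(n)}$ and $X_{(0)}=0$. Phase $i$ has its own positive, right-continuous hazard $h_i$ on $(0,\infty)$. Its survivor function is $S_i(x)=\exp(-\int_0^xh_i)$, which is positive and tends to zero, and its density is $f_i=h_iS_i$.

We assume that the phases are independent given some latent variables, such as country effects, volatility paths or world shocks. The hazards and $n$ may depend on these variables in any way. All probabilities are conditional on them, so the significance levels below also hold unconditionally. The null hypothesis is

$$H_0:\quad\text{each of }h_1,\dots,h_n\text{ is nonincreasing.}\tag{1}$$

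It covers magnitude independence, negative magnitude dependence and any combination of the two across phases.

We need one published inequality. The permanent of a square matrix, written per, is its determinant expansion with all signs positive. It is linear in each column and unaffected by their order. Alexandrov's inequality (Alexandrov, 1938; see van Lint, 1981) says that for a nonnegative $n\times(n-2)$ matrix $B$ and nonnegative columns $u,v$,

$$\operatorname{per}[B,u,v]^2\ \ge\ \operatorname{per}[B,u,u]\,\operatorname{per}[B,v,v].\tag{2}$$

Bapat and Beg (1989) used it to prove log-concavity of sequences associated with order statistics. We combine it with the standard device of measuring time by the integrated intensity.

**Theorem 1.** *Whatever the hazards, there is a continuous, strictly increasing random function $A$ on $[0,X_{(n)}]$, with $A(0)=0$, such that:*

*(i) $A(X_{(1)}),\dots,A(X_{(n)})$ are jointly distributed as the order statistics of $n$ independent unit exponentials;*

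*(ii) almost surely, $A$ is concave on every interval in whose interior all the $h_i$ are nonincreasing.*

*Proof.* Write $x_k$ for the value of $X_{(k)}$. Let $f(x)$ and $S(x)$ be the columns with entries $f_i(x)$ and $S_i(x)$, and let $S(x)^{[m]}$ stand for $m$ copies of $S(x)$. For $0\le k<n$ put $m=n-k$ and $C_k=[f(x_1),\dots,f(x_k)]$, and define

$$P_k(x)=\operatorname{per}[C_k,S(x)^{[m]}],\qquad \lambda_k(x)=\frac{\operatorname{per}[C_k,f(x),S(x)^{[m-1]}]}{P_k(x)}.\tag{3}$$

Both are positive. By linearity in the columns, the absolutely continuous function $-\log P_k$ has right derivative $m\lambda_k$. Set $\lambda=\lambda_k$ on $[x_k,x_{k+1})$ and $A(x)=\int_0^x\lambda$.

*Step 1: the law of the transformed sample.* Let $x\ge x_k$, and sum over all the ways of assigning $k$ distinct phases to $x_1,\dots,x_k$. This shows that the density of the first $k$ order statistics, on the event $X_{(k+1)}>x$, is $P_k(x)/m!$. Hence

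$$\Pr(X_{(k+1)}>x\mid x_1,\dots,x_k)=P_k(x)/P_k(x_k).$$

This survivor function is continuous and decreases strictly to zero. It follows that

$$\xi_{k+1}=-\log\frac{P_k(X_{(k+1)})}{P_k(X_{(k)})}=(n-k)\,[A(X_{(k+1)})-A(X_{(k)})]\tag{4}$$

is a unit exponential given the first $k$ order statistics. Thus $\xi_1,\dots,\xi_n$ are independent unit exponentials, and $A(X_{(j)})=\sum_{s\le j}\xi_s/(n-s+1)$. This is Rényi's (1953) representation of exponential order statistics, which proves (i).

*Step 2: between observations.* $P_k(x)$ is a sum of products $\prod_{i\in J}S_i(x)$ over sets $J$ of size $m$, with positive coefficients that do not involve $x$. On an interval where all hazards are nonincreasing, each product is log-convex. By Hölder's inequality so is the sum. Hence $\lambda_k$ is nonincreasing there.

*Step 3: at observations.* Let $x=x_{k+1}$ and $m\ge2$. Take $B=[C_k,S(x)^{[m-2]}]$, $u=f(x)$ and $v=S(x)$. By (3) and (2),

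$$\lambda_{k+1}(x)=\frac{\operatorname{per}[B,u,u]}{\operatorname{per}[B,u,v]}\le\frac{\operatorname{per}[B,u,v]}{\operatorname{per}[B,v,v]}=\lambda_k(x).$$

By steps 2 and 3, $\lambda$ is nonincreasing wherever all the $h_i$ are. This proves (ii). ∎

The function $\lambda$ is the average hazard of the surviving phases, as assessed by someone who sees the magnitudes but not the labels. The true average among survivors can jump up, when a low-hazard phase happens to end early. Step 3 shows that the assessed average never does. The function $A$ depends on the unknown hazards, but no test below requires computing it.

Call a symmetric statistic $T$ *monotone* if its value never falls when a concave, strictly increasing $g$ with $g(0)=0$ is applied to all observations. Three examples will be used. With $y_i=\log X_i$ and sample mean $\bar y$, define

$$K(s)=\log\Big(\frac1n\sum_ie^{s(y_i-\bar y)}\Big).$$

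The maximum likelihood estimate $\hat\beta$ of the Weibull shape is the unique positive root of $sK'(s)=1$. The other two statistics are

$$L_b=b^{\,n-1}\exp\Big(-n\int_1^bK'(s)\,ds\Big)\quad(b>1),\qquad R=\frac{X_{(1)}}{M},\quad M=\Big(\frac1n\sum_iX_i^{4/5}\Big)^{5/4}.$$

**Theorem 2.** *Let $E$ be a sample of $n$ independent unit exponentials. Under $H_0$, every monotone statistic satisfies*

$$\Pr(T(X)\ge c)\le\Pr(T(E)\ge c)\quad\text{for all }c,\tag{5}$$

*with equality for iid exponential data. The statistics $\hat\beta$, $L_b$ and $R$ are monotone. Moreover, under $H_0$,*

$$\Pr(\hat\beta\ge b)\le b\exp\{-n(\log b+1/b-1)\},\qquad b>1,\tag{6}$$

$$\Pr(R\ge c)\le e^{nc/4}\,(1-1.164\,c+1.117\,c^2)^{n-1},\qquad c>0.\tag{7}$$

*Proof.* Under $H_0$ the function $A$ is concave, so $T(X)\le T(A(X))$, and Theorem 1(i) gives (5). A monotone statistic is scale invariant, which gives the case of equality.

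If $g$ is concave with $g(0)=0$, then $g(x)/x$ is nonincreasing. Applying $g$ therefore weakly shrinks every gap between consecutive log observations, and so cannot lower $R$.

For the other two statistics, write $K'(s)=\sum_iw_iy_i-\bar y$, with weights $w_i\propto e^{sy_i}$ summing to one. Widen one gap by shifting the $r$ largest $y_i$ upward together. The derivative of $K'(s)$ with respect to the shift is

$$(W-r/n)+s\operatorname{Cov}_w(y,\mathbf 1_{\rm top}),$$

where $W$ is the total weight of the shifted points and $\mathbf 1_{\rm top}$ is their indicator. For $s>0$ both terms are nonnegative, because the weights and the indicator increase with $y$. So applying $g$ cannot raise $K'(s)$. Since $sK'(s)$ increases in $s$, both $\hat\beta$ and $L_b$ are monotone.

By (5), it remains to prove (6) and (7) for the sample $E$. For *iid* Weibull data of shape $b$, with unit-scale density $f_b$, the density of the scale-free part of the sample is proportional to

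$$\int_0^\infty t^{n-1}\prod_if_b(tx_i)\,dt=\Gamma(n)\,b^{n-1}\prod_ix_i^{b-1}\Big/\Big(\sum_ix_i^b\Big)^n.$$

Dividing by the same expression at $b=1$ gives $L_b$. Thus $L_b$ is a likelihood ratio and has mean one for exponential data. If $\hat\beta\ge b$, convexity of $K$ gives $K'(s)\le K'(b)\le1/b$ on $[1,b]$, so that $L_b\ge b^{n-1}e^{-n(b-1)/b}$. Markov's inequality yields (6).

Finally, the minimum of $E$ is exponential with rate $n$. It is independent of the excesses of the other observations over it, which are independent unit exponentials $E'_1,\dots,E'_{n-1}$. Put $Y=n^{-1}\sum_j(E'_j)^{4/5}$. Then $M\ge Y^{5/4}$, and $Y^{5/4}\ge(5Y-1)/4$ by convexity. Therefore

$$\Pr(R\ge c)\le\mathbb E\,e^{-ncY^{5/4}}\le e^{nc/4}\Big(\mathbb E\,e^{-(5c/4)(E'_1)^{4/5}}\Big)^{n-1}.$$

Now use $e^{-z}\le1-z+z^2/2$ for $z\ge0$, together with $\frac54\Gamma(\frac95)>1.164$ and $\frac{25}{32}\Gamma(\frac{13}5)<1.117$. This gives (7). ∎

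Theorem 2 has two immediate consequences.

First, Lancaster's downward bias holds in every finite sample, in the sense of stochastic order. Suppose that each $h_i(x)/x^{b-1}$ is nonincreasing for some $b>0$. Then the $X_i^b$ satisfy $H_0$, and their shape estimate is $\hat\beta/b$. So $\hat\beta$ is stochastically no larger than in an *iid* Weibull sample of shape $b$. In particular, let the phases be Weibull with arbitrary scales and arbitrary shapes $\beta_i$, and let $q$ be the $1-\alpha$ quantile of $\hat\beta(E)$. Then $\hat\beta/q$ is a lower confidence bound for $\max_i\beta_i$ at level $1-\alpha$.

Second, this robustness costs no power against DGGP's Weibull alternative. By the Neyman–Pearson lemma, rejecting for large $L_b$ is the most powerful scale-invariant test of exponentiality against *iid* Weibull data of shape $b>1$. By (5) it has the same size over all of $H_0$. It is therefore also the most powerful scale-invariant test of $H_0$ against that alternative.

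The local part of Theorem 1 also tells us where a hazard rises. Let $D_s=(n-s+1)(X_{(s)}-X_{(s-1)})$ be the normalized spacings. For $0\le j<k<l\le n$ put

$$V_{jkl}=\frac{D_{j+1}+\dots+D_k}{D_{j+1}+\dots+D_l}.$$

We *flag* the interval $(X_{(j)},X_{(l)})$ if, for some $k$, $V_{jkl}$ exceeds the upper $\alpha/\binom{n+1}3$ point of the Beta$(k-j,\,l-k)$ distribution, where $0<\alpha<1$.

**Theorem 3.** *(a) Whatever the hazards, with probability at least $1-\alpha$ every flagged interval is one on which some $h_i$ fails to be nonincreasing.*

*(b) Suppose the average of the $n$ distribution functions converges to a distribution function $F$ on $(0,\infty)$. If the hazard $h$ of $F$ is positive, continuous and not nonincreasing, the probability that some interval is flagged tends to one.*

*(c) Suppose instead that $F=\sum_a\pi_aF_a$ is a finite mixture with a nonincreasing hazard. Then no level-$\alpha$ test of $H_0$ based on the pooled magnitudes has power tending to one for every assignment of the types $F_a$ with limiting frequencies $\pi_a$.*

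*Proof.* (a) By (4), $\xi_s=a_sD_s$, where $a_s$ is the average slope of $A$ between $X_{(s-1)}$ and $X_{(s)}$. If all hazards are nonincreasing on $(X_{(j)},X_{(l)})$, then $a_{j+1}\ge\dots\ge a_l$. Hence $V_{jkl}$ is at most the same ratio formed from the $\xi_s$, which is Beta$(k-j,l-k)$. A union bound over the triples completes the argument.

(b) At each point the empirical survivor function has variance at most $1/(4n)$. It therefore converges in probability to $1-F$, and uniformly so, because it is monotone and $F$ is continuous. Since $F$ is strictly increasing, the sample quantiles converge too. Now $(D_1+\dots+D_j)/n$ is the integral of the empirical survivor function up to $X_{(j)}$. For $j=\lfloor np\rfloor$ and $0<p<1$ it thus converges to

$$\varphi(p)=\int_0^{F^{-1}(p)}(1-F).$$

We have $\varphi'(p)=1/h(F^{-1}(p))$, so $\varphi$ is not convex. There are then $p_1<p_2<p_3$ in $(0,1)$ with

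$$\frac{\varphi(p_2)-\varphi(p_1)}{\varphi(p_3)-\varphi(p_1)}>\frac{p_2-p_1}{p_3-p_1}.$$

The corresponding $V_{jkl}$ converges in probability to the left side. Its critical value converges to the right side, because the beta tail beyond any fixed distance from the mean is exponentially small in $n$, while $\alpha/\binom{n+1}3$ is only polynomially small.

(c) Draw the types independently with probabilities $\pi_a$. The sample is then *iid* from $F$ and satisfies $H_0$, so the power averaged over assignments is at most $\alpha$. Almost every assignment has the stated frequencies. Power tending to one on all of them would contradict dominated convergence. ∎

The local statistics of Dümbgen and Walther (2008, section 5) are increasing functions of the $V_{jkl}$. The proof of (a) therefore shows that their sharper critical values for detecting increases also remain valid under heterogeneity.

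These results have two limits. The first is that they are necessarily one-sided. For $\beta<b$ one has $e^{-x^\beta}=\mathbb E\,e^{-Zx^b}$, with $Z$ positive stable of index $\beta/b$ (Hougaard, 1986). An *iid* Weibull sample of shape 0.86 thus has exactly the law of a sample in which every phase has shape 1.5 and its own random scale. Under unrestricted heterogeneity, pooled data can refute negative dependence but cannot establish it.

The second is that conditional independence cannot be dropped. Let $X_1=E_1$ and $X_2=E_1E_2$, so that each phase has a constant hazard given the past. Then $\Pr(X_{(1)}/X_{(2)}\ge0.9)=e^{-0.9}-e^{-1/0.9}\approx0.077$, against $1/19\approx0.053$ for *iid* exponentials.

## 3. Empirical results

We did not have the underlying series. The figures below are derived by hand from Table 1 of DGGP's preprint, with entries rounded against rejection when bounding a p-value. They depend on the following two readings of that table. The theorems of section 2 do not.

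The first reading is that the standard errors come from the inverse observed information. In a Weibull likelihood with $n$ complete phases, the scale estimate satisfies $\hat\eta^{\hat\beta}=n^{-1}\sum x^{\hat\beta}$, where the sum includes any incomplete phases. The observed information for $\eta$ is $n\hat\beta^2/\hat\eta^2$. A diagonal entry of the inverse of a positive definite matrix is at least the reciprocal of the original entry, so

$$n\ge\Big(\frac{\hat\eta}{\hat\beta\,\operatorname{se}(\hat\eta)}\Big)^2.\tag{8}$$

At the values we use, the bounds (6) and (7) decrease in $n$, so a lower bound on $n$ is enough.

The second reading is that the reported third parameter $\hat\gamma$ is a threshold, below which no complete observation lies. DGGP introduce $\gamma$ through the model of Mudholkar *et al*. (1996), where it governs shape. However, they call it a location parameter, and they test it by the probability that the sample minimum exceeds $\hat\gamma$. For $N$ Weibull observations that probability is

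$$p=\exp\{-N(\hat\gamma/\hat\eta)^{\hat\beta}\}.\tag{9}$$

We can check this by solving (9) for $N$, using their two-parameter estimates. Their three p-values for contractions, 0.2259, 0.4144 and 0.6995, give $N=284.0$, $186.0$ and $112.0$. All three are integers to the available precision, and the first is exactly their reported number of contractions. For post-war expansions, (9) gives $119\le N\le122$, in agreement with (8). For all 276 expansions it gives $p\approx5\times10^{-6}$, in agreement with their 0.0000.[1]

In the two samples of expansions where DGGP found no positive dependence, we use $R$. In both, $\hat\beta>4/5$, so the power mean inequality gives $M\le\hat\eta$ and hence $R\ge\hat\gamma/\hat\eta$. This holds whatever values the incomplete phases take. In the other four samples we use $\hat\beta$, treating it as computed from complete phases.[2] The results are in Table 1.

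Table 1. *Finite-sample tests of the hypothesis that every phase has a nonincreasing hazard, under arbitrary heterogeneity. Sample sizes are bounded by (8), and p-values by (6) or (7).*

| Sample | DGGP's finding | $n$ at least | Statistic | p-value at most |
|---|---|---|---|---|
| Expansions, total | independence not rejected | 242 | $R\ge0.0451$ | $7\times10^{-5}$ |
| Expansions, pre-war | positive | 158 | $\hat\beta\ge1.4439$ | $2\times10^{-4}$ |
| Expansions, post-war | negative | 119 | $R\ge0.0404$ | $0.015$ |
| Contractions, total | positive | 245 | $\hat\beta\ge1.3831$ | $2\times10^{-5}$ |
| Contractions, pre-war | positive | 168 | $\hat\beta\ge1.6791$ | $10^{-8}$ |
| Contractions, post-war | positive | 100 | $\hat\beta\ge1.5172$ | $8\times10^{-4}$ |

The null is rejected in every row. We chose between the two statistics after seeing DGGP's table. All six rejections survive at the 5% level if each p-value is doubled on that account and Holm's correction for six tests is then applied.

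Post-war expansions are the decisive case. DGGP report $\hat\eta=0.0259$ and $\hat\gamma=0.0011$, so $R\ge0.00105/0.02595>0.0404$. With $n=119$, the bound (7) equals $\exp(1.202-5.458)\approx0.0142$. Intuitively, a nonincreasing hazard makes very flat expansions the most common kind. Among 119 exponential draws of typical size 0.026, the smallest would be near 0.0002, whereas the observed minimum is about five times that. Theorem 2 shows that no pattern of heterogeneity makes so large a ratio more likely.

This rejection does not hinge on (8). The bound stays below 0.05 for every $n\ge85$. Since phases alternate, 112 post-war contractions in 16 unbroken series enclose at least 96 complete expansions, and $n=96$ gives $p\le0.033$.

For the full sample of expansions, the rejection cannot be attributed to a few exceptional phases. Suppose at least 60% of them had nonincreasing hazards. That subsample would have at least 146 members, and its value of $R$ would be at least $0.6^{5/4}\times0.0451>0.0238$. Then (7) gives $p<0.045$. At the 5% level, therefore, more than 40% of expansions have a hazard that rises somewhere.

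---

[1] Two features of the table call for caution. For pre-war expansions, (9) gives 135.1, which is neither an integer nor compatible with (8). We do not use $\hat\gamma$ for that sample, and taking $n=135$ would still give $p<5\times10^{-4}$. Also, the sub-samples do not appear to partition the total, since their counts do not add up and their thresholds differ from the overall one. We treat each as a separate sample. Using the smaller post-war threshold for all expansions would still give $p<0.003$.

[2] If $k$ incomplete phases entered the likelihood as censored, the estimate from complete phases alone is at least $\hat\beta/(1+k/n)$. To see this, put $u=\hat\beta(\log x-\bar y)$, with $\bar y$ and $K$ computed from the complete phases. The likelihood equation is $\sum e^u(u-1)=0$ over all phases, and each term is at least $-1$. Since $K\ge0$, this gives $\hat\beta K'(\hat\beta)\le1+k/n$, and the claim follows because $K'$ is increasing. In the worst case $k=N-n$, the three bounds for contractions become $0.033$, $5\times10^{-6}$ and $0.021$. For pre-war expansions we have no reliable $N$ and cannot make this check.

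## 4. Conclusion

We have shown that an *iid* exponential sample is the least favourable case for every monotone test among all independent samples with nonincreasing hazards, however unequal those hazards are. Positive magnitude or duration dependence can thus be tested exactly in a pooled sample, without a parametric hazard and without a model of heterogeneity. Subject to conditional independence and to our reading of the published estimates, nonincreasing hazards are rejected for expansions and contractions in both eras. This does not prove that hazards rise everywhere, or that expansions were unchanged by the war. It does contradict the reported switch to negative dependence, and a direct check on the original series would be worthwhile.

The policy interpretation of that switch loses its support as well, since a rising hazard needs no policy explanation. Suppose log output has a log-concave joint density, as in a linear model with Gaussian shocks, and that turning points are the local extrema of a linearly filtered series. Fixing their dates confines log output to a convex polyhedron, on which the steepness of each phase is linear. By Prékopa's (1973) theorem that log-concavity is preserved by marginalization, each steepness then has a log-concave density given the dates, and hence a nondecreasing hazard.
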